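\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Boltzmann equation with small critical data]
{The cutoff Boltzmann equation with small data in the critical space $L^{3/(2+\gamma)}_vL^3_x$ for $-2<\gamma<0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global well-posedness and scattering for the three dimensional cutoff Boltzmann equation with soft potential $-2<\gamma<0$ when the non-negative initial data is small in the scaling invariant space $L^{p,\infty}_vL^3_x$, $p=3/(2+\gamma)$. The data needs no derivative, no spatial weight and no spatial integrability other than $L^3_x$. The only further assumption is that $v\mapsto\|f_0(\cdot,v)\|_{L^3_x}$ lies in $L^p\cap L^{q,1}$, $q=9/(8+3\gamma)$, with no restriction on its size there. We show by a non-existence theorem that $L^{q,1}$ is optimal. In particular, for $-1\le\gamma<0$, smallness of $\|\lr{v}^\ell f_0\|_{L^3_{x,v}}$ alone guarantees a solution if and only if $\ell>\gamma+5/3$. The proof rests on X-ray transform estimates for the collision terms and, for $\gamma<-1$, on an upper bound which keeps the damping effect of the loss term.
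\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{E:Cauchy}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f=Q^+(f,f)-fL(f),\\
&f(0,x,v)=f_0(x,v)\ge0
\end{aligned}
\right.
\end{equation}
near vacuum, with $t>0$ and $x,v\in\R^3$. The gain term and the collision frequency are
\[
Q^+(f,g)(v)=\int_{\R^3}\!\int_{S^2_+}f(v')g(v_*')B\,d\omega dv_*,\qquad
L(g)(v)=\int_{\R^3}\!\int_{S^2_+}g(v_*)B\,d\omega dv_*,
\]
where $S^2_+=\{\omega\in S^2:\omega\cdot(v-v_*)\ge0\}$ and
\[
v'=v-[\omega\cdot(v-v_*)]\omega,\qquad v_*'=v_*+[\omega\cdot(v-v_*)]\omega .
\]
With $\theta\in[0,\pi/2]$ the angle between $\omega$ and $v-v_*$, the kernel is
\[
B=|v-v_*|^\gamma b(\cos\theta),\qquad -2<\gamma<0,
\]
where $b\ge0$ is not zero almost everywhere. We put $\tau=\min\{\sin\theta,\cos\theta\}$ and assume throughout that
\begin{equation}\label{D:cutoff}
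\int_{S^2_+}b(\cos\theta)\,\tau^{-\alpha}d\omega<\infty\ \text{ for some }\alpha>\tfrac23,
\qquad b\in L^\infty\ \text{ if }\gamma<-1 .
\end{equation}
Every bounded $b$ satisfies \eqref{D:cutoff}.

\subsection{Short review}
Illner and Shinbrot \cite{IS84} built global solutions near vacuum under pointwise decay assumptions, using the iteration of Kaniel and Shinbrot \cite{KS78}. Ars\'enio \cite{Ars11} brought in the kinetic Strichartz estimates \cite{CP96} and obtained existence for small data in Lebesgue spaces, for a special class of kernels. Chen, Denlinger and Pavlovi\'c \cite{CDP21} treated the constant kernel in two dimensions. They first solved the equation without its loss term in the critical space, and then used that solution as an upper bound.

Our starting point is the theorem of He and Jiang \cite{HJ23}, which continues \cite{HJ17}. For $-1\le\gamma<0$ it gives global well-posedness and scattering if
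\begin{equation}\label{HJ-data}
\|\lr{v}^\ell f_0\|_{L^3_{x,v}}\ll1\quad\text{and}\quad\|\lr{v}^\ell f_0\|_{L^{15/8}_{x,v}}<\infty,
\end{equation}
where $\ell=0$ for $\gamma=-1$ and $\ell>1+\gamma$ otherwise. He, Jiang, Kuo and Liang \cite{HJKL24} extended this to $0\le\gamma\le1$ with a larger weight. Recently Chou, He, Jiang and Spector \cite{CHJS26} reached $-2<\gamma<-1$ for bounded $b$. Their data is small in a norm with more than $-1-\gamma$ derivatives in the direction $\nabla_v+\nabla_x$, and again lies in an auxiliary Lebesgue space. Other global results at low regularity use derivatives in $x$: see Chen, Shen and Zhang \cite{CSZ23} for $-1/2\le\gamma\le0$, Hu, Liu, Peng and Zhou \cite{HLPZ26} for $-2<\gamma\le1$ with a spatial weight, and Niesdroy \cite{Nie26} for hard spheres.

These works leave two questions open. Can all of $-2<\gamma<0$ be treated without derivatives, under a smallness condition which has the symmetries of the equation? When can the second condition in \eqref{HJ-data} be dropped? We answer both.

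\subsection{Main results}
We write $L^{c,s}_vL^r_x$ for the space of functions $f$ such that $v\mapsto\|f(\cdot,v)\|_{L^r_x}$ lies in the Lorentz space $L^{c,s}(\R^3)$, and we omit $s$ when $s=c$. Fix
\[
p=\frac{3}{2+\gamma},\qquad q=\frac{9}{8+3\gamma},\qquad X=L^{p,\infty}_vL^3_x,
\]
so that $p>3/2$ and $1/q=1/p+2/9$. The equation is invariant under
\[
f\mapsto\lambda\mu^{2+\gamma}f(\lambda t/\mu,\lambda x,\mu v),\qquad\lambda,\mu>0,
\]
and $L^p_vL^3_x$ is the only space $L^c_vL^r_x$ whose norm has the same invariance. Its norm and that of $X$ are also preserved by translations in $x$ and $v$ and by the free flow $U(t)f(x,v)=f(x-tv,v)$.

Let $f^\sharp(t)=U(-t)f(t)$. A \emph{mild solution} on $[0,T]$ is a measurable $f\ge0$ such that, for almost every $(x,v)$, the functions $Q^+(f,f)^\sharp$ and $(fL(f))^\sharp$ are integrable on $[0,T]$ and
\[
f^\sharp(t)=f_0+\int_0^t\big(Q^+(f,f)-fL(f)\big)^\sharp\,dt',\qquad 0\le t\le T.
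\]
We call it \emph{admissible} if $f^*_T:=\sup_{t\le T}f^\sharp(t)$ lies in $L^p_vL^3_x$; no smallness is required here. A global solution \emph{scatters} in a space if $f^\sharp(t)$ converges in that space as $t\to\infty$.

\begin{thm}\label{result1}
Let $-2<\gamma<0$ and $E=L^p_vL^3_x\cap L^{q,1}_vL^3_x$. There is $\eta=\eta(\gamma,b)>0$ with the following property. If
\[
f_0\in E,\qquad f_0\ge0,\qquad \|f_0\|_X<\eta,
\]
then \eqref{E:Cauchy} has a global mild solution $f\in C([0,\infty);E)$, and
\[
0\le f(t)\le U(t)\Phi\quad\text{for some $\Phi$ with }\|\Phi\|_E\le2\|f_0\|_E .
\]
It scatters in $E$. For each $T<\infty$ it is the only admissible solution on $[0,T]$, and the map $f_0\mapsto f$ is continuous from this set of data into $C([0,T];E)$.
\end{thm}

For instance, $f_0=\phi(x)e^{-|v|^2}$ is allowed for every small non-negative $\phi\in L^3(\R^3)$. In the weighted spaces of \cite{HJ23} the result reads as follows.

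\begin{thm}\label{result2}
Let $-1\le\gamma<0$ and $\ell>1+\gamma$; if $\gamma=-1$ we also allow $\ell=0$. There is $\eta_\ell>0$ with the following property. Suppose that $f_0\ge0$, $\lr{v}^\ell f_0\in L^3_{x,v}$ and $\|f_0\|_X<\eta_\ell$. The last condition holds if $\||v|^{1+\gamma}f_0\|_{L^3_{x,v}}$ is small enough. Assume
\[
\text{either}\quad \ell>\gamma+\tfrac53\qquad\text{or}\qquad\lr{v}^\ell f_0\in L^{15/8}_{x,v}.
\]
Then \eqref{E:Cauchy} has a unique global admissible solution. Moreover $\lr{v}^\ell f$ lies in $C([0,\infty);L^3_{x,v})$, scatters in $L^3_{x,v}$, and is bounded by a free solution with $L^3_{x,v}$ data.
\end{thm}

Thus the $L^{15/8}$ assumption disappears when $\ell>\gamma+5/3$, and in all cases smallness is needed only at the critical weight $|v|^{1+\gamma}$. One would like to remove every assumption other than the critical one. The next theorem shows that this is impossible, and that the hypotheses above are sharp.

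\begin{thm}\label{result3}
Let $-2<\gamma<0$, and let $a:\R^3\to[0,\infty]$ be radial and non-increasing with
\begin{equation}\label{divergence}
\int_{|v|>1}|v|^{\gamma-1/3}a(v)\,dv=\infty .
\end{equation}
Then there is a bounded $f_0\ge0$, arbitrarily small in $L^p_vL^3_x$, such that $\|f_0(\cdot,v)\|_{L^3_x}\le a(v)$ for all $v$ and \eqref{E:Cauchy} has no admissible solution on any interval $[0,T]$.
\end{thm}

\begin{cor}\label{C:sharp}
{\rm(i)} Let $a\in L^p$ be radial and non-increasing with $\|a\|_{L^{p,\infty}}<\eta$. Then \eqref{E:Cauchy} has an admissible solution for all $f_0\ge0$ with $\|f_0(\cdot,v)\|_{L^3_x}\le a(v)$ if and only if the integral in \eqref{divergence} is finite.

{\rm(ii)} Let $-1\le\gamma<0$. All $f_0\ge0$ with $\|\lr{v}^\ell f_0\|_{L^3_{x,v}}$ small enough have an admissible solution if and only if $\ell>\gamma+5/3$.
\end{cor}

\begin{proof}
For radial non-increasing $a$ we have $\|a\|_{L^{q,1}}\approx\int|v|^{\gamma-1/3}a\,dv$, and the part $|v|\le1$ is finite when $a\in L^p$. So (i) follows from Theorems \ref{result1} and \ref{result3}. For (ii), use Theorem \ref{result2}, and Theorem \ref{result3} with $a=\eps\lr{v}^{-8/3-\gamma}/\log(2+|v|)$, for which $\|\lr{v}^{\gamma+5/3}a\|_{L^3}\le C\eps$.
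\end{proof}

\begin{rem}
The theorems of \cite{HJ23} are stated for every integrable $b$. Their proof uses the bound $\|Q^+(f,f)\|_{L^{\tilde P}}\le C\|f\|^2_{L^P}$, with weights if $\gamma>-1$, where $1/3<1/P<4/9$ and $1/\tilde P=2/P-2/3$. As pointed out in \cite[Remarks 1.3 and 2.6]{CHJS26}, such bounds need more than integrability of $b$. In fact this bound implies \eqref{D:cutoff}. Take $f=1_{B_3}+\delta^{-3/P}1_{B_{4\delta}}$ with $\delta$ small, where $B_R$ is the ball of radius $R$ about $0$. On $B_\delta$ we have $Q^+(f,f)\ge c\,\delta^{-3/P}\int_{\tau\le\delta}b\,d\omega$. Hence $\int_{\tau\le\delta}b\,d\omega\le C\delta^{2-3/P}$, and $2-3/P>2/3$. So Theorem \ref{result2} covers every kernel to which the argument of \cite{HJ23} applies.
\end{rem}

We do not treat $\gamma\ge0$, $\gamma\le-2$, or merely integrable $b$. Nor do we claim that our class of data contains the classes with derivatives in \cite{CHJS26,HLPZ26}.

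\subsection{Organization of the paper}
Section \ref{S:est} contains the estimates for the collision terms. The main one comes from the X-ray transform in the plane orthogonal to the relative velocity. Splitting off the direction of the relative velocity is also the first step in \cite{HLPZ26,Nie26}, where derivatives control the transverse variables.

In Section \ref{S:upper} we construct the upper bound $\Phi$. For $\gamma\ge-1$ we discard the loss term, as in \cite{CDP21,HJ23}. This fails in $X$ when $\gamma<-5/3$, so for $\gamma<-1$ we use the loss term to absorb part of the gain term.

Section \ref{S:full} proves Theorems \ref{result1} and \ref{result2}. Following \cite{HJ23}, we estimate differences in a space with spatial exponent below $2$. The new point is that the difference of two solutions lies in that space even when the data does not. Theorem \ref{result3} is proved in Section \ref{S:non}.

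\section{Estimates for the gain and loss terms}\label{S:est}

In this section all functions are non-negative. For functions $f,g$ of $(x,v)$ we set
\[
\N_T(f,g)=\int_0^TU(-t)Q^+(U(t)f,U(t)g)\,dt,\qquad
\Lambda_Tg=\int_0^TU(-t)L(U(t)g)\,dt,
\]
and $\N=\N_\infty$, $\Lambda=\Lambda_\infty$. Lorentz spaces carry a genuine norm. We use H\"older's inequality, duality and the Marcinkiewicz theorem for them freely \cite{BS88}.

Since $1/p<2/3$, we can fix $\sigma\in(1/2,3/5]$ with $1/p+2\sigma/3<1$. Differences of solutions will be measured in
\begin{equation}\label{D:Y}
Y=L^c_vL^r_x,\qquad\frac1c=\frac1p+\frac\sigma3,\qquad\frac1r=\frac{1+\sigma}3 .
\end{equation}
Note that $15/8\le r<2$, $c>6/5$ and $q<c<p$.

\subsection{Three tools}
The X-ray transform $\mathcal RF(\omega,y)=\int_\R F(y+\xi\omega)d\xi$, where $\omega\in S^{n-1}$ and $y\in\omega^\perp$, satisfies \cite{OS82,Dru84,Chr84}
\begin{equation}\label{Xray}
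\|\mathcal RF\|_{L^{n+1}(d\omega dy)}\le C\|F\|_{L^{(n+1)/2}(\R^n)},\qquad n=2,3 .
\end{equation}
The second tool is the Strichartz estimate.

\begin{lem}\label{L:Str}
Let $1\le d\le e<\infty$, $0<\epsilon<1/(3e)$, $1/\bar e=1/e-\epsilon$ and $1/\bar d=1/d+\epsilon\le1$. Then
\[
\|U(t)f\|_{L_t^{1/(3\epsilon)}L_x^{\bar e}L_v^{\bar d}}\le C\|f\|_{L^d_vL^e_x}.
\]
\end{lem}

\begin{proof}
For $d=e$ this is the non-endpoint kinetic Strichartz estimate \cite{CP96,KT98,Ovc11}. For $d<e$ write $f=\phi(v)g$ with $\phi(v)=\|f(\cdot,v)\|_{L^e}^{1-d/e}$. Apply H\"older's inequality in $v$, and then the case $d=e$ to $g$.
\end{proof}

The third tool sums over the scales of the relative velocity. For a function $a$ on $\R^3$ and $1\le d<\infty$ put
\[
A_da(v,\rho)=\Big(\frac1{|B_\rho|}\int_{B(v,\rho)}a^d\Big)^{1/d},\qquad
J_{\kappa,d}\,a(v)=\int_0^\infty\rho^\kappa A_da(v,\rho)\frac{d\rho}\rho .
\]

\begin{lem}\label{L:sum}
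{\rm(i)} Let $d<k<\infty$, $0<\kappa<3/k$ and $1\le s\le\infty$. Then $J_{\kappa,d}$ is bounded from $L^{k,s}$ to $L^{\tilde k,s}$, where $1/\tilde k=1/k-\kappa/3$. Also $\sup_\rho\rho^\kappa A_da\le CJ_{\kappa,d}\,a$.

{\rm(ii)} Consider two or three functions $a_i$. If $1\le d_i<c_i<\infty$, $\mu>0$, $\sum1/c_i=1+\mu/3$ and $\sum1/s_i\ge1$, then
\[
\int_{\R^3}\int_0^\infty\rho^\mu\prod_iA_{d_i}a_i(v,\rho)\,\frac{d\rho}\rho\,dv\le C\prod_i\|a_i\|_{L^{c_i,s_i}}.
\]
\end{lem}

\begin{proof}
We follow Hedberg \cite{Hed72}. Let $M$ be the maximal operator. The average $A_da$ is bounded both by $(Ma^d)^{1/d}$ and by $C\rho^{-3/k}\|a\|_{L^k}$. Hence
\[
J_{\kappa,d}\,a\le C(Ma^d)^{k/(d\tilde k)}\|a\|_{L^k}^{1-k/\tilde k},
\]
so $J_{\kappa,d}$ maps $L^k$ to $L^{\tilde k}$. It is sublinear and the conditions on $k$ are open, so the Lorentz bounds follow by interpolation. The supremum bound holds because $A_da(v,\rho)\le CA_da(v,\rho')$ for $\rho\le\rho'\le2\rho$.

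For (ii), write $\mu=\sum\kappa_i$ with $0<\kappa_i<3/c_i$. The inner integral is at most $C\prod J_{\kappa_i,d_i}a_i$. Now use (i) and H\"older's inequality.
\end{proof}

\subsection{The gain term}
The basic estimate concerns three velocities, one of which runs over a circle.

\begin{lem}\label{L:circle}
Let $u_1\ne u_2$ in $\R^3$. Let $u(\phi)$, $0\le\phi<2\pi$, run uniformly over a circle of radius $h$ whose axis is the line through $u_1$ and $u_2$. Then, for functions $F_1,F_2,F_\phi$ on $\R^3$,
\begin{multline*}
\int_0^{2\pi}\!\!\int_\R\int_{\R^3}F_1(x-tu_1)F_2(x-tu_2)F_\phi(x-tu(\phi))\,dxdtd\phi\\
\le C|u_1-u_2|^{-1/3}h^{-2/3}\|F_1\|_{L^3}\|F_2\|_{L^3}\Big(\int_0^{2\pi}\|F_\phi\|_{L^{3/2}}^{3/2}d\phi\Big)^{2/3}.
\end{multline*}
\end{lem}

\begin{proof}
After a Galilean change and a rotation we have $x=(y,\zeta)\in\R^2\times\R$, $u_i=(0,w_i)$ and $u(\phi)=(h\omega,0)$ with $\omega\in S^1$. By H\"older's inequality it suffices to bound the $L^3(d\omega dyd\zeta)$ norm of
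\[
\int_\R F_1(y+th\omega,\zeta-tw_1)F_2(y+th\omega,\zeta-tw_2)\,dt .
\]
Let $H(y,t)=\|F_1(y,\cdot-tw_1)F_2(y,\cdot-tw_2)\|_{L^3(\R)}$. By Fubini's theorem,
\[
\|H(y,\cdot)\|_{L^3(\R)}=|w_1-w_2|^{-1/3}F(y),\qquad F(y):=\|F_1(y,\cdot)\|_{L^3}\|F_2(y,\cdot)\|_{L^3},
\]
and $\|F\|_{L^{3/2}(\R^2)}\le\|F_1\|_{L^3}\|F_2\|_{L^3}$. Write $y=y^\perp+\xi\omega$. By Minkowski's inequality the $L^3_\zeta$ norm of our integral is at most
\[
\int H(y+th\omega,t)\,dt=\frac1h\int H\Big(y^\perp+\xi'\omega,\frac{\xi'-\xi}h\Big)d\xi' .
\]
By the same inequality, the $L^3_\xi$ norm of this is at most $h^{-2/3}|w_1-w_2|^{-1/3}\mathcal RF(\omega,y^\perp)$. We conclude by \eqref{Xray} with $n=2$.
\end{proof}

We now work at a fixed angle $\theta$, as in \cite[Proposition 2.5]{CHJS26}. The velocities $(v_1,v_2,v_3)=(v,v_*,v')$ form a triangle of fixed shape:
\[
v_i=z+\rho Re_i,\qquad z\in\R^3,\quad\rho>0,\quad R\in SO(3),
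\]
where $e_1=0$, $|e_2|=1$, $|e_3|=\cos\theta$ and $|e_2-e_3|=\sin\theta$. Let $n\in\{1,2\}$ be an index with $|e_n-e_3|=\tau$, and let $m$ be the other index in $\{1,2\}$. The weak form of $Q^+$ gives
\begin{equation}\label{weak}
\iint\N_T(f_1,f_2)f_3\,dxdv=C\int_0^{\pi/2}\mathcal T_\theta\;b(\cos\theta)\sin\theta\,d\theta,
\end{equation}
where
\[
\mathcal T_\theta=\iiint I_T\,\rho^{2+\gamma}dRdzd\rho,\qquad
I_T=\int_0^T\!\!\int_{\R^3}\prod_{i=1}^3f_i(x-tv_i,v_i)\,dxdt .
\]
We denote by $\E$ the integral with respect to $dRdzd\rho$ over $1\le\rho\le2$.

\begin{lem}\label{L:unit}
Let $y_1,y_2,y_3\in(0,1]$, $\lambda:=y_n+y_3-1\ge0$ and $\eps>0$. The estimate
\begin{equation}\label{unit}
\E[I_T]\le C\tau^{-2/3-3\lambda-\eps}\,T^\delta\prod_{i=1}^3\|f_i\|_{L^{1/y_i}_vL^{r_i}_x}
\end{equation}
holds, with $C$ independent of $\theta$ and $T$, in each of the following cases.
\begin{itemize}
\item[(a$_k$)] $\delta=0$, $r_k=3/2$, $r_i=3$ for $i\ne k$, $y_k\le2/3$ and $\sum y_i\le2$. Here $k=1,2,3$.
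\item[(b)] $\delta=1$, $r_1=r_2=r_3=3$ and $\sum y_i\le2$.
\item[(c)] $\delta=0$, $(r_1,r_2,r_3)=(3,3,3/2)$, $y_1,y_2\in[1/3,2/3]$, $y_3\in[2/3,3/4]$ and $\sum y_i\le5/3$.
\end{itemize}
\end{lem}

\begin{proof}
Under $\E$, each $v_i$ has a bounded density, and the pair $(v_i,v_j)$ has a density bounded by $C|e_i-e_j|^{-3}$. Let $\sum y_i\le2$, and put $F_i=a_i(v_i)^{1/y_i}$ for functions $a_i$ on $\R^3$. Choose $\lambda_1\in[0,1-y_3]$ and $\lambda_2\in[0,1-y_n]$ with $\lambda_1+\lambda_2=y_m$. Then
\begin{equation}\label{factor}
\prod F_i^{y_i}=(F_nF_3)^\lambda(F_nF_m)^{\lambda_1}(F_3F_m)^{\lambda_2}F_n^{1-y_3-\lambda_1}F_3^{1-y_n-\lambda_2},
\end{equation}
and the five exponents add up to $1$. Only the side $e_ne_3$ can be shorter than $1/\sqrt2$. So H\"older's inequality gives
\begin{equation}\label{Young}
\E\Big[\prod a_i(v_i)\Big]\le C\tau^{-3\lambda}\prod\|a_i\|_{L^{1/y_i}} .
\end{equation}
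From now on let $a_i(v)=\|f_i(\cdot,v)\|_{L^{r_i}}$. In case (b) we have $I_T\le T\prod a_i(v_i)$, and \eqref{Young} applies.

In case (a$_k$), let $P$ denote the average over the rotations of the triangle about the side $v_iv_j$ opposite to $v_k$. These rotations fix $v_i,v_j$ and preserve $\E$. If $l$ is the length of that side and $h$ the corresponding height, then $lh=\rho^2\sin\theta\cos\theta$ and $l\le2$. Hence $l^{-1/3}h^{-2/3}\le C\tau^{-2/3}$. Lemma \ref{L:circle} and Jensen's inequality, with $1/y_k\ge3/2$, give
\[
\E[I_T]=\E[PI_T]\le C\tau^{-2/3}\E\big[F_i^{y_i}F_j^{y_j}(PF_k)^{y_k}\big].
\]
Replacing $F_k$ by $PF_k$ does not change the integral of any of the five factors in \eqref{factor}. So the proof of \eqref{Young} applies again.

In case (c) we may assume that $\eps$ is small. Put
\[
\epsilon_m=\tfrac19-\tfrac\eps3,\qquad\epsilon_n=\tfrac1{12},\qquad\epsilon_3=\tfrac5{36}+\tfrac\eps3 .
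\]
Then $\sum\epsilon_i=1/3$, $\epsilon_i<1/(3r_i)$, $y_i\ge1/r_i$ and $y_i+\epsilon_i\le1$. For fixed $(t,x)$ apply \eqref{Young} to the functions $U(t)f_i(x,\cdot)$, with $y_i+\epsilon_i$ in place of $y_i$. This costs $\tau^{-3\lambda-2/3-\eps}$. Since $\sum(1/r_i-\epsilon_i)=1=\sum3\epsilon_i$, H\"older's inequality in $(t,x)$ and Lemma \ref{L:Str} finish the proof.
\end{proof}

We need two general observations. First, \eqref{unit} is stable under convex combinations of the vectors $(1/r_i,y_i,\delta)$. Indeed, let $(1/r_i,y_i,\delta)=\sum_j\mu_j(1/r_{ij},y_{ij},\delta_j)$ be such a combination. Write
\[
f_i=\prod_jf_{ij}^{\mu_j},\qquad f_{ij}=(f_i/a_i)^{r_i/r_{ij}}a_i^{y_{ij}/y_i},
\]
with $f_{ij}=0$ where $a_i=0$, and use H\"older's inequality.

Second, \eqref{unit} can be summed over scales. Restrict the integral $\mathcal T_\theta$ to $\rho_0\le\rho\le2\rho_0$ and $z\in B(v_0,\rho_0)$. All three velocities then lie in $B(v_0,3\rho_0)$. Substitute $v=v_0+\rho_0\tilde v$, $t=\tilde t/\rho_0$ and $x=\tilde x+tv_0$. By \eqref{unit}, this part of $\mathcal T_\theta$ is at most
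\[
C\tau^{-2/3-3\lambda-\eps}\rho_0^{5+\gamma}(\rho_0T)^\delta\prod A_{1/y_i}a_i(v_0,3\rho_0).
\]
Integrate against $\rho_0^{-3}dv_0\,d\rho_0/\rho_0$ and use Lemma \ref{L:sum}(ii) with $\mu=3/p+\delta$. We obtain
\begin{equation}\label{allscale}
\mathcal T_\theta\le C\tau^{-2/3-3\lambda-\eps}\,T^\delta\prod\|f_i\|_{L^{c_i,s_i}_vL^{r_i}_x}
\end{equation}
provided that $0<1/c_i<y_i$ and
\begin{equation}\label{scaling}
\sum\frac1{c_i}=1+\frac1p+\frac\delta3,\qquad\sum\frac1{s_i}\ge1 .
\end{equation}

\begin{prop}\label{P:gain}
Let $\sigma_i\ge0$, $\delta=1-\sum\sigma_i\ge0$ and $1/r_i=(1+\sigma_i)/3$. Assume \eqref{scaling} and
\[
0<\frac1{c_i}<1-\frac{\sigma_i}3\quad(i=1,2,3),\qquad\frac1{c_i}+\frac1{c_3}\le1\quad(i=1,2).
\]
Then
\[
\iint\N_T(f_1,f_2)f_3\,dxdv\le CT^\delta\prod\|f_i\|_{L^{c_i,s_i}_vL^{r_i}_x},
\]
where $T=\infty$ is allowed if $\delta=0$.
\end{prop}

\begin{proof}
Let $\lambda>0$ be small. We combine the cases (a$_k$), with weights $\sigma_k$, and the case (b), with weight $\delta$. In each case we take $y_n+y_3=1+\lambda$. We take $y_m=2/3$ in case (a$_m$) and $y_m=1-\lambda$ in the other cases. The averaged value of $y_m$ tends to $1-\sigma_m/3$ as $\lambda\to0$, so it exceeds $1/c_m$.

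The exponent $y_n$ may be chosen anywhere in $[\lambda,2/3]$ in case (a$_n$), in $[1/3+\lambda,1]$ in case (a$_3$), and in $[\lambda,1]$ in the other cases. So its average takes every value in $[\lambda+\sigma_3/3,1-\sigma_n/3]$. By our assumptions this interval meets the non-empty interval $(1/c_n,1+\lambda-1/c_3)$. We can therefore arrange $y_i>1/c_i$ for all $i$. Now use \eqref{allscale}, \eqref{weak} and \eqref{D:cutoff}, with $2/3+3\lambda+\eps\le\alpha$.
\end{proof}

\begin{cor}\label{C:gain}
{\rm(i)} Let $1\le s\le\infty$ and $1<k\le p$. If $k<3$, or if $k=p=3$, then
\begin{equation}\label{G1}
\|\N(u,\Psi)\|_{L^{k,s}_vL^3_x}\le C\|u\|_{L^{k,s}_vL^3_x}\|\Psi\|_X .
\end{equation}
{\rm(ii)} With $Y$ as in \eqref{D:Y},
\begin{gather}
\|\N(w,\Psi)\|_Y+\|\N(\Psi,w)\|_Y\le C\|w\|_Y\|\Psi\|_X,\label{G2}\\
\|\N_T(\Psi,\Psi)\|_Y\le CT^\sigma\|\Psi\|^2_{L^c_vL^3_x}.\label{G3}
\end{gather}
{\rm(iii)} If $q<3$ and $2/k=1/p+1/q$, then
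\begin{equation}\label{G4}
\|\N(\Psi,\Psi)\|_{L^{q,1}_vL^3_x}\le C\|\Psi\|^2_{L^{k,2}_vL^3_x}.
\end{equation}
{\rm(iv)} If $\gamma\ge-1$ and $\ell\ge1+\gamma$, then
\begin{equation}\label{G5}
\|\lr{v}^\ell\N(\Psi,\Psi)\|_{L^3_{x,v}}\le C_\ell\|\lr{v}^\ell\Psi\|_{L^3_{x,v}}\|\Psi\|_X .
\end{equation}
\end{cor}

\begin{proof}
We use duality and Proposition \ref{P:gain}, whose hypotheses are symmetric in the indices $1$ and $2$, with the following parameters:
\[
\begin{array}{l|c|c|c}
&(\sigma_1,\sigma_2,\sigma_3)&(c_1,c_2,c_3)&(s_1,s_2,s_3)\\ \hline
\text{\eqref{G1}},\ k<3&(0,0,1)&(k,p,k')&(s,\infty,s')\\
\text{\eqref{G2}}&(\sigma,0,1-\sigma)&(c,p,c')&(c,\infty,c')\\
\text{\eqref{G3}}&(0,0,1-\sigma)&(c,c,c')&(c,c,c')\\
\text{\eqref{G4}}&(0,0,1)&(k,k,q')&(2,2,\infty)
\end{array}
\]
In the second and third lines the hypotheses reduce to $(1-\sigma)/3<1/c<1-\sigma/3$, which holds by the choice of $\sigma$.

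The remaining estimates use \eqref{allscale} in case (c), with $c_3=3/2$ and $y_3=2/3+\eps$. If $(c_n,c_m)=(3,p)$, take $y_n=1/3+\eps$ and $y_m=2/3-2\eps>1/p$. The angular factor is $\tau^{-2/3-7\eps}$. This proves \eqref{G1} for $k=p=3$.

For \eqref{G5}, the identity $|v_3-v_n|=\tau|v_m-v_n|$ gives
\[
\lr{v_3}^\ell\le C_\ell\big(\lr{v_n}^\ell+\tau^\ell\lr{v_m}^\ell\big).
\]
The first term is the case just treated. For the second we have $(c_n,c_m)=(p,3)$, and we take $y_n=1/p+\eps$ and $y_m=1-1/p-2\eps>1/3$. The angular factor is now $\tau^{-2/3-(1+\gamma)-7\eps}$, and $\tau^\ell$ compensates for $\tau^{-(1+\gamma)}$.
\end{proof}

\subsection{The loss term}
The first estimate below is used for differences. The second is the source of the exponent $q$.

\begin{prop}\label{P:loss}
We have
\begin{gather}
\|\Psi\,\Lambda w\|_Y\le C\|\Psi\|_X\|w\|_Y,\label{L1}\\
\sup_v\|\Lambda_Tg(\cdot,v)\|_{L^{9/2}_x}\le CT^{2/3}\|g\|_{L^{q,1}_vL^3_x}.\label{L2}
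\end{gather}
\end{prop}

\begin{proof}
For \eqref{L1}, let $\|h\|_{L^{c'}_vL^{r'}_x}\le1$ and $u=\Psi h$. By H\"older's inequality,
\[
\|u\|_{L^{e,c'}_vL^e_x}\le C\|\Psi\|_X,\qquad 1/e=1-\sigma/3 .
\]
Both $e$ and $r$ lie in $(6/5,2)$, and $1/e+1/r=4/3$. So Lemma \ref{L:Str} applies to $u$ and $w$ with $d=6/5$ and $\epsilon=1/6$. After rescaling it gives, for every ball $D=B(v_0,\rho)$,
\[
\iint\Big(\int_DU(t)u\,dv\Big)\Big(\int_DU(t)w\,dv\Big)dxdt\le C\rho^5A_{6/5}a_u(v_0,\rho)\,A_{6/5}a_w(v_0,\rho),
\]
where $a_u(v)=\|u(\cdot,v)\|_{L^e}$ and $a_w(v)=\|w(\cdot,v)\|_{L^r}$. Moreover,
\[
|v-v_*|^\gamma\le C\int_0^\infty\!\!\int_{\R^3}\rho^{\gamma-3}1_{B(v_0,\rho)}(v)1_{B(v_0,\rho)}(v_*)\,dv_0\frac{d\rho}\rho .
\]
Since $1/e+1/c=1+1/p$ and $e,c>6/5$, Lemma \ref{L:sum}(ii) with $\mu=3/p$ yields $\iint u\,\Lambda w\le C\|\Psi\|_X\|w\|_Y$. This proves \eqref{L1}.

For \eqref{L2}, fix $v$, write $v-v_*=\rho\omega$, and let $a(v_*)=\|g(\cdot,v_*)\|_{L^3}$. H\"older's inequality in $t$ gives
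\[
\Lambda_Tg(x,v)\le CT^{2/3}\int_0^\infty\rho^{\gamma+5/3}\,\mathcal R^*k_\rho(x)\,d\rho,
\]
where $\mathcal R^*$ is the adjoint X-ray transform in $\R^3$ and
\[
k_\rho(\omega,y)=\Big(\int_\R g(y+\xi\omega,v-\rho\omega)^3d\xi\Big)^{1/3},\qquad
\|k_\rho(\omega,\cdot)\|_{L^3(\omega^\perp)}=a(v-\rho\omega).
\]
By \eqref{Xray}, $\mathcal R^*$ maps $L^{4/3}$ to $L^2$, and trivially it maps $L^1_\omega L^\infty_y$ to $L^\infty$. By interpolation with weights $4/9$ and $5/9$, it maps $L^{9/8}_\omega L^3_y$ to $L^{9/2}$. It remains to show that
\[
\int_0^\infty\rho^{\gamma+5/3}\|a(v-\rho\,\cdot)\|_{L^{9/8}(S^2)}\,d\rho\le C\|a\|_{L^{q,1}} .
\]
By the layer cake formula we may assume that $a$ is the indicator function of a set of measure $\rho_0^3$. The range $\rho\le\rho_0$ contributes at most $C\rho_0^{\gamma+8/3}$. By H\"older's inequality and $\gamma<0$, the range $\rho\ge\rho_0$ contributes at most
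\[
\rho_0^{8/3}\Big(\int_{\rho_0}^\infty\rho^{9\gamma-1}d\rho\Big)^{1/9}=C\rho_0^{\gamma+8/3}.
\]
Since $\gamma+8/3=3/q$, the proof is complete.
\end{proof}

\section{An upper bound for the solution}\label{S:upper}

\subsection{The gain term only equation}
For $\gamma\ge-1$ we have $p\le3$, and \eqref{G1} shows that $\N$ is bounded on $X$. For $\gamma<-5/3$ this is false. To see it, let $f_\delta$ be the indicator function of
\[
\{(x,v):|v|\le2,\ |x+tv|\le2\delta\text{ for some }t\in[0,1]\},\qquad0<\delta<1 .
\]
Then $\|f_\delta\|_{L^p_vL^3_x}\le C\delta^{2/3}$. On the other hand, $U(t)f_\delta=1$ on $B_{2\delta}\times B_2$ for $0\le t\le1$, so $\N(f_\delta,f_\delta)$ is bounded below on $B_\delta\times B_\delta$. Its norm in $X$ is therefore at least a constant times $\delta^{3+\gamma}$, which is much larger than $\delta^{4/3}$. Thus in this range the equation without loss term has no small data bound in $X$.

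\subsection{Damping by the loss term for $-2<\gamma<-1$}
Controlling the gain term against the collision frequency goes back to the $L^\infty$ theory of Carleman \cite{Car33} and Arkeryd \cite{Ark83} for the homogeneous equation. We need the following scaling invariant version.

\begin{lem}\label{L:damp}
Let $-2<\gamma<-1$. For every function $f\ge0$ of $v$,
\[
Q^+(f,f)\le CL(f)^{2/3}G(f)^{1/3},\qquad G(f)(v):=\int_0^\infty\rho^{3+\gamma}\big(A_2f(v,\rho)\big)^4\frac{d\rho}\rho .
\]
\end{lem}

\begin{proof}
Central projection maps great circles to lines. So, after dividing $S^2$ into small caps, \eqref{Xray} with $n=2$ shows that averaging over great circles maps $L^{3/2}(S^2)$ to $L^3(S^2)$.

We have $v'=v+\rho_1\omega_1$ and $v_*'=v+\rho_2\omega_2$, where $(\rho_1,\rho_2)=|v-v_*|(\cos\theta,\sin\theta)$. For fixed $(\rho_1,\rho_2)$, the pair $(\omega_1,\omega_2)$ is distributed by the rotation invariant measure on orthonormal pairs. Put $F(\rho)=\|f(v+\rho\,\cdot)\|_{L^{3/2}(S^2)}$. As $b$ is bounded,
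\[
Q^+(f,f)(v)\le C\int_0^\infty\!\!\int_0^\infty(\rho_1^2+\rho_2^2)^{\gamma/2}\rho_2\,F(\rho_1)F(\rho_2)\,d\rho_1d\rho_2 .
\]
Let $[\,\cdot\,]_j$ denote the average over $\{w:2^j\le|w-v|<2^{j+1}\}$, and let $F_j=[f^{3/2}]_j^{2/3}$. Then $\int_{2^j}^{2^{j+1}}F\,d\rho\le C2^jF_j$. With $\beta_j=2^{j(3+\gamma)/2}F_j$ we get
\[
Q^+(f,f)(v)\le C\sum_{i\le j}2^{i+j(2+\gamma)}F_iF_j=C\sum_{i\le j}2^{(j-i)(1+\gamma)/2}\beta_i\beta_j\le C\sum_j\beta_j^2,
\]
because $\gamma<-1$. By H\"older's inequality $F_j^2\le[f]_j^{2/3}[f^2]_j^{2/3}$, and hence
\[
\sum_j\beta_j^2\le\Big(\sum_j2^{j(3+\gamma)}[f]_j\Big)^{2/3}\Big(\sum_j2^{j(3+\gamma)}[f^2]_j^2\Big)^{1/3}.
\]
The two sums are bounded by $CL(f)(v)$ and $CG(f)(v)$.
\end{proof}

By Lemma \ref{L:damp} and Young's inequality there is a constant $C_0$ such that
\begin{equation}\label{damp}
3g^2\big(Q^+(f,f)-gL(f)\big)\le C_0G(f)\qquad\text{for all }f,g\ge0 .
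\end{equation}
The right hand side is increasing in $f$. For a function $\Psi\ge0$ of $(x,v)$ define
\[
S\Psi=\Big(C_0\int_0^\infty U(-t)G(U(t)\Psi)\,dt\Big)^{1/4}.
\]
The operator $S$ is monotone, and it is sublinear by Minkowski's inequality.

\begin{lem}\label{L:S}
Let $-2<\gamma<-1$, $12/5<k\le p$, $1\le s\le\infty$ and $1/\tilde k=1/k-1/(4p)$. Then
\begin{gather}
\|Su\|_{L^{\tilde k,s}_vL^4_x}\le C\|u\|_{L^{k,s}_vL^3_x},\label{S1}\\
\|(S\Psi)^{1/3}Su\|_{L^{k,s}_vL^3_x}\le C\|\Psi\|_X^{1/3}\|u\|_{L^{k,s}_vL^3_x}.\label{S2}
\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{L:Str} with $e=3$, $d=12/5$ and $\epsilon=1/12$ says that $U(t)$ maps $L^{12/5}_vL^3_x$ to $L^4_{t,x}L^2_v$. Let $a(v)=\|u(\cdot,v)\|_{L^3}$. Applying this on the ball $B(v,\rho)$ and rescaling, we find
\[
\|Su(\cdot,v)\|^4_{L^4_x}\le C\int_0^\infty\rho^{2+\gamma}\big(A_{12/5}a(v,\rho)\big)^4\frac{d\rho}\rho\le C\big(J_{3/(4p),12/5}\,a(v)\big)^4 .
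\]
Now \eqref{S1} follows from Lemma \ref{L:sum}(i). Since $p>3$, it shows in particular that $\|(S\Psi)^{1/3}\|_{L^{4p,\infty}_vL^{12}_x}\le C\|\Psi\|_X^{1/3}$. H\"older's inequality then gives \eqref{S2}.
\end{proof}

\subsection{Construction of the upper bound}
Define
\[
\M\Psi=\begin{cases}\N(\Psi,\Psi),&-1\le\gamma<0,\\[2pt]
\min\{\N(\Psi,\Psi),(S\Psi)^{4/3}\},&-2<\gamma<-1.\end{cases}
\]
This map is monotone and commutes with increasing limits. By \eqref{G1} and \eqref{S2},
\begin{equation}\label{M}
\|\M\Psi\|_X\le C\|\Psi\|_X^{4/3}\qquad\text{if }\|\Psi\|_X\le1 .
\end{equation}

\begin{lem}\label{L:compare}
Let $0\le f^\sharp(t)\le\Psi$ on $[0,T]$. Let $g\ge0$ be such that, for almost every $(x,v)$, $g^\sharp$ is absolutely continuous in $t$ and
\begin{equation}\label{linear}
\partial_tg^\sharp=\big(Q^+(f,f)-gL(f)\big)^\sharp,\qquad g(0)=f_0 .
\end{equation}
Then $g^\sharp(t)\le f_0+\M\Psi$ on $[0,T]$.
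\end{lem}

\begin{proof}
Dropping the loss term gives $g^\sharp\le f_0+\N(\Psi,\Psi)$. If $\gamma<-1$, then \eqref{damp} gives $\partial_t(g^\sharp)^3\le C_0G(f)^\sharp$. Hence $(g^\sharp)^3\le f_0^3+(S\Psi)^4$, and so $g^\sharp\le f_0+(S\Psi)^{4/3}$.
\end{proof}

\begin{prop}\label{P:upper}
Let $\eta=\eta(\gamma,b)$ be small enough, and let $0\le f_0\in L^p_vL^3_x$ with $\|f_0\|_X<\eta$. Consider the conditions
\begin{equation}\label{sub}
0\le\Psi\le f_0+\M\Psi,\qquad\|\Psi\|_X\le2\eta .
\end{equation}
\begin{itemize}
\item[(i)] There is a function $\Phi=\Phi[f_0]$, increasing with $f_0$, such that $\Phi=f_0+\M\Phi$ and $\|\Phi\|_X\le2\eta$.
\item[(ii)] If $f$ is an admissible solution on $[0,T]$, then $\Psi=f_T^*$ satisfies \eqref{sub}.
\item[(iii)] If $\Psi$ satisfies \eqref{sub}, then $\|\Psi\|_Z\le2\|f_0\|_Z$ for $Z=L^p_vL^3_x$, $L^{q,1}_vL^3_x$ and $L^{q,\infty}_vL^3_x$. If $\gamma\ge-1$, the same holds for $Z=Y$.
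\end{itemize}
\end{prop}

\begin{proof}
(i) Put $\Phi_0=0$ and $\Phi_{j+1}=f_0+\M\Phi_j$. This sequence increases, and $\|\Phi_j\|_X\le2\eta$ by \eqref{M}. Let $\Phi$ be its limit.

(ii) Lemma \ref{L:compare} with $g=f$ gives $f^*_t\le f_0+\M f_t^*$ for $t\le T$. By dominated convergence $t\mapsto f_t^*$ is continuous in $L^p_vL^3_x$, hence in $X$. By \eqref{M}, the bound $\|f_t^*\|_X\le2\eta$ implies $\|f_t^*\|_X\le3\eta/2$. It holds at $t=0$, so it holds up to $t=T$.

(iii) Let $K$ be either of the monotone sublinear operators $K_1u=\N(u,\Psi)$ and, when $\gamma<-1$, $K_2u=(S\Psi)^{1/3}Su$. Then $\Psi\le f_0+K\Psi$, so
\[
\Psi\le\sum_{j<J}K^jf_0+K^J\Psi .
\]
If $K$ has norm at most $1/2$ on one of our spaces which contains $\Psi$, then $K^J\Psi\to0$ almost everywhere. In that case $\|\Psi\|_Z\le2\|f_0\|_Z$ for every $Z$ on which $K$ has norm at most $1/2$.

For $\gamma\ge-1$ we apply this to $K_1$, using $\Psi\in X$, \eqref{G1} and \eqref{G2}. For $\gamma<-1$ we apply it to $K_2$, using $\Psi\in X$ and \eqref{S2}. This settles $Z=L^p_vL^3_x$, and also $Z=L^{q,s}_vL^3_x$ if $q>5/2$. Suppose finally that $\gamma<-1$, $q\le5/2$ and $f_0\in L^{q,s}_vL^3_x$. Then $f_0\in L^{11/4}_vL^3_x$, and $K_2$ shows that $\Psi\in L^{11/4}_vL^3_x$. By \eqref{G1} we can now use $K_1$ on this space and on $L^{q,s}_vL^3_x$. Only finitely many spaces have been used, so $\eta$ depends only on $\gamma$ and $b$.
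\end{proof}

\section{Solving the full equation}\label{S:full}

In this section $E=L^p_vL^3_x\cap Z$, where either $Z=L^{q,1}_vL^3_x$, or $\gamma\ge-1$ and $Z=Y$. We prove the statement of Theorem \ref{result1} for both choices.

\subsection{The difference of two solutions}
Given $\Phi\ge0$ and $T<\infty$, put
\[
\D W=\N_T(W,\Phi)+\N_T(\Phi,W)+\Phi\,\Lambda_TW .
\]

\begin{lem}\label{L:key}
Let $\Phi\in E$ and $\|\Phi\|_X\le4\eta$, with $\eta$ small. Then $\N_T(\Phi,\Phi)$ and $\Lambda_T\Phi$ are finite almost everywhere. If $w_0\ge0$,
\[
0\le W\le\Phi\quad\text{and}\quad W\le w_0+\D W,
\]
then $\|W\|_Y\le2\|w_0\|_Y$. In particular $W=0$ if $w_0=0$.
\end{lem}

\begin{proof}
By \eqref{G2} and \eqref{L1}, $\|\D W\|_Y\le C\eta\|W\|_Y\le\frac12\|W\|_Y$. So for the inequality it suffices to show that $W\in Y$ whenever $w_0\in Y$.

If $Z=Y$ this is clear. The finiteness statement then follows from \eqref{G2}, and from \eqref{L1} with a strictly positive $\Psi\in X$.

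Let $Z=L^{q,1}_vL^3_x$. Since $q<c<p$, we have $\Phi\in L^c_vL^3_x$. Hence $\N_T(\Phi,\Phi)\in Y$ by \eqref{G3}, and $\Lambda_T\Phi\in L^\infty_vL^{9/2}_x$ by \eqref{L2}. In particular both are finite almost everywhere. The two hypotheses on $W$ together give
\[
W\le w_0+\min\{\Phi,\D\Phi\}\le w_0+2\N_T(\Phi,\Phi)+\Phi\min\{1,\Lambda_T\Phi\}.
\]
As $3/\sigma>9/2$, we have $\min\{1,\Lambda_T\Phi\}\in L^\infty_vL^{3/\sigma}_x$. Since $1/r=1/3+\sigma/3$, the last term lies in $Y$.
\end{proof}

The lemma is used as follows. Let $g_1,g_2$ solve \eqref{linear} with coefficients $f_1,f_2$ and data $f_{0,1},f_{0,2}$. Suppose that all $f_i^\sharp$ and $g_i^\sharp$ lie between $0$ and $\Phi$. Then $w=g_1-g_2$ solves
\[
\partial_tw^\sharp+(wL(f_1))^\sharp=\big(Q^+(f_1-f_2,f_1)+Q^+(f_2,f_1-f_2)-g_2L(f_1-f_2)\big)^\sharp .
\]
The function $L(f_1)^\sharp$ is non-negative and integrable in $t$, so
\begin{equation}\label{diff}
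\sup_{t\le T}|g_1^\sharp-g_2^\sharp|\le|f_{0,1}-f_{0,2}|+\D\Big(\sup_{t\le T}|f_1^\sharp-f_2^\sharp|\Big).
\end{equation}

\subsection{Existence and uniqueness}
Let $\Phi=\Phi[f_0]$. By Proposition \ref{P:upper}, $\|\Phi\|_E\le2\|f_0\|_E$. Put $f^0=U(t)f_0$, and let $f^{j+1}$ be the solution $g$ of \eqref{linear} with $f=f^j$. We claim that $0\le(f^j)^\sharp\le\Phi$. If this holds for some $j$, then by Lemma \ref{L:key} the coefficients of \eqref{linear} are locally integrable along almost every characteristic. So $f^{j+1}$ is well defined and non-negative, and $(f^{j+1})^\sharp\le f_0+\M\Phi=\Phi$ by Lemma \ref{L:compare}.

Fix $T<\infty$ and let
\[
W_J=\sup_{i,j\ge J}\ \sup_{t\le T}|(f^i)^\sharp-(f^j)^\sharp|\le\Phi .
\]
By \eqref{diff}, $W_{J+1}\le\D W_J$. The decreasing limit $W$ of the $W_J$ satisfies $W\le\D W$ by dominated convergence, so $W=0$ by Lemma \ref{L:key}. Hence, for almost every $(x,v)$, the sequence $(f^j)^\sharp$ converges locally uniformly in $t$. By dominated convergence again, the limit is a global mild solution $f$ with $0\le f^\sharp\le\Phi$.

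Let $g$ be an admissible solution on $[0,T]$ with the same data. By Proposition \ref{P:upper}, $g_T^*\in E$ and $\|g_T^*\|_X\le2\eta$. We apply \eqref{diff} and Lemma \ref{L:key} with $\Phi+g_T^*$ in place of $\Phi$, and obtain $g=f$. The same argument for two different data gives the Lipschitz estimate
\[
\Big\|\sup_{t\ge0}|f^\sharp(t)-g^\sharp(t)|\Big\|_Y\le2\|f_0-g_0\|_Y .
\]

\subsection{Continuity and scattering}\label{s:cont}
For almost every $(x,v)$ the function $f^\sharp(t)$ is continuous in $t$, and it has a limit as $t\to\infty$. Indeed, for $\gamma\ge-1$ the function $f^\sharp(t)-\int_0^tQ^+(f,f)^\sharp$ is non-increasing, and the integral is increasing and bounded by $\N(\Phi,\Phi)<\infty$. For $\gamma<-1$ the same applies to $f^\sharp(t)^3-C_0\int_0^tG(f)^\sharp$, where the subtracted term is bounded by $(S\Phi)^4<\infty$.

Since $0\le f^\sharp\le\Phi\in E$, dominated convergence shows that $f^\sharp\in C([0,\infty];E)$. As $U(t)$ is a strongly continuous group of isometries of $E$, we conclude that $f\in C([0,\infty);E)$ and that $f$ scatters in $E$.

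Next let $f_{0,j}\to f_0$ in $E$, where all data satisfy the hypotheses, and let $f_j$ be the corresponding solutions. Every subsequence has a further subsequence, not relabelled, for which
\[
\bar f_0=f_0+\sum_j|f_{0,j}-f_0|
\]
lies in $E$ and satisfies $\|\bar f_0\|_X<\eta$. In particular $f_{0,j}\to f_0$ almost everywhere. The function $\Phi[\bar f_0]\in E$ dominates $f^\sharp$ and all $f_j^\sharp$, and we use it to define $\D$. By \eqref{diff} and dominated convergence,
\[
W=\limsup_{j\to\infty}\ \sup_{t\le T}|f_j^\sharp-f^\sharp|
\]
satisfies $W\le\D W$. So $W=0$ by Lemma \ref{L:key}, and $f_j\to f$ in $C([0,T];E)$ by dominated convergence. This completes the proof of Theorem \ref{result1}.\qed

\subsection{Proof of Theorem \ref{result2}}
We have $1/p=1/3+(1+\gamma)/3$. So H\"older's inequality in $v$ gives
\[
\|f_0\|_X\le C\||v|^{1+\gamma}f_0\|_{L^3_{x,v}},\qquad\|f_0\|_{L^p_vL^3_x}\le C\|\lr{v}^\ell f_0\|_{L^3_{x,v}} .
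\]
If $\ell>\gamma+5/3=3/q-1$, it also gives $f_0\in L^{q,1}_vL^3_x$. If instead $\lr{v}^\ell f_0\in L^{15/8}_{x,v}$, then $\lr{v}^\ell f_0\in L^r_{x,v}$ because $15/8\le r<3$. Since $1/c=1/r+(1+\gamma)/3$, we get $f_0\in Y$. In both cases the previous subsections yield a unique global admissible solution, with $f^\sharp\le\Phi[f_0]$.

If $\eta_\ell\le\eta$ is small enough, then by \eqref{G5} the sequence in Proposition \ref{P:upper}(i) satisfies
\[
\|\lr{v}^\ell\Phi_{j+1}\|_{L^3_{x,v}}\le\|\lr{v}^\ell f_0\|_{L^3_{x,v}}+\tfrac12\|\lr{v}^\ell\Phi_j\|_{L^3_{x,v}} .
\]
Hence $\lr{v}^\ell\Phi\in L^3_{x,v}$. Continuity and scattering in the weighted space follow by dominated convergence, as in Subsection \ref{s:cont}.\qed

\section{Theorem \ref{result3}: Non-existence}\label{S:non}

We send groups of fast particles through the ball $B_2$ during time intervals which shrink to $0$. Each group absorbs a fixed fraction of the slow particles there. A related use of the loss term underlies the ill-posedness example of Chen and Holmer \cite{CH24}. Here we must also prevent the groups from absorbing one another, and we do so by giving them different directions.

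\subsection{The initial data}
Let $0<\eps<1$ and
\[
\beta_j=\min\{\eps,2^{3j/q}a(2^{j+1})\},
\]
where $a(\rho)$ is the value of $a$ on $|v|=\rho$. Since $3/q=\gamma+8/3$, condition \eqref{divergence} gives $\sum_{j\ge0}\beta_j=\infty$.

For $n\ge1$ let $t_n=4^{-n}$ and $I_n=[t_n,2t_n]$. Let $\Omega_n\subset S^2$ be the cap of angular radius $t_n/4$ about $(\cos t_n,\sin t_n,0)$. Then
\[
\delta_n:=\inf\{|\omega\times\omega'|:\omega\in\Omega_n,\ \omega'\in\Omega_m,\ m>n\}>0 .
\]
Let $c_0$ be a small absolute constant. We choose finite sets of positive integers $J_1,J_2,\dots$, each lying to the right of the previous one, such that
\[
2^{\min J_n}>\frac{16}{\delta_nt_n},\qquad1\le\sum_{j\in J_n}w_j\le2,\qquad\text{where }w_j=c_0\beta_jt_n^{2/3}|\Omega_n| .
\]
This is possible because $w_j\le1$ and $\sum\beta_j=\infty$. For $j\in J_n$ define
\begin{gather*}
V_j=\{v:2^j\le|v|<2^{j+1},\ v/|v|\in\Omega_n\},\qquad h_j=c_0\beta_j2^{-j(3+\gamma)}t_n^{-1/3},\\
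E_j=\{(x,v):v\in V_j,\ |x+tv|\le2\text{ for some }t\in I_n\}.
\end{gather*}
Finally put
\[
f_0=\sum_{n\ge0}g_n,\qquad g_0=c_0\min\{\eps,a(1)\}1_{B_1\times B_1},\qquad g_n=\sum_{j\in J_n}h_j1_{E_j}\quad(n\ge1).
\]
Note that $a(1)>0$ by \eqref{divergence}. For $v\in V_j$ the section of $E_j$ is a tube of volume at most $Ct_n2^j$. So, if $c_0$ is small,
\[
\|f_0(\cdot,v)\|_{L^3_x}\le\min\{a(v),C\eps\lr{v}^{-3/q}\}.
\]
Thus $f_0\in L^{q,\infty}_vL^3_x$ and $\|f_0\|_{L^p_vL^3_x}\le C\eps$. Also $f_0$ is bounded, as $t_n2^j\ge1$. We take $\eps$ so small that $\|f_0\|_X<\eta$.

\begin{lem}\label{L:free}
There is a constant $C_1$ such that $\Lambda_{2t_n}f_0\le C_1$ on $E_j$ for all $n\ge1$ and $j\in J_n$.
\end{lem}

\begin{proof}
Clearly $L(U(t)g_0)\le C$. We claim that $L(U(t)g_m)\le C/t_m$ everywhere for $m\ge1$. Fix $v$. If $i\in J_m$ and $|v|\notin[2^{i-1},2^{i+2}]$, the term $h_i1_{E_i}$ contributes at most $Ch_i2^{i(3+\gamma)}|\Omega_m|=Cw_i/t_m$. There are at most four other indices $i$, and each contributes at most $Ch_i2^{i(3+\gamma)}\le C/t_m$. This proves the claim. So the terms $g_m$ with $m\le n$ contribute at most $C+C\sum_{m\le n}t_n/t_m\le C$ to $\Lambda_{2t_n}f_0$.

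The terms with $m>n$ contribute nothing on $E_j$. Suppose that a trajectory from $E_j$ met a trajectory from the support of $g_m$ at time $t$. Then
\[
y+(t-s)v=y'+(t-s')v_*\qquad\text{with }|y|,|y'|\le2,\quad s\in I_n,\quad s'\in I_m,
\]
where $v,v_*$ are the two velocities. It follows that $|t-s||v|\delta_n\le4$ and $|t-s'||v_*|\delta_n\le4$. Both speeds exceed $16/(\delta_nt_n)$, so $|s-s'|<t_n/2$. But $s-s'\ge t_n-2t_{n+1}=t_n/2$.
\end{proof}

\subsection{Proof of Theorem \ref{result3}}
Suppose that $f$ is an admissible solution on $[0,T]$. Let $\Psi=f_T^*$ and $\Theta=\M\Psi$. By Proposition \ref{P:upper} we have $f^\sharp\le f_0+\Theta$ and
\[
\Psi\in L^p_vL^3_x\cap L^{q,\infty}_vL^3_x\subset L^{k,1}_vL^3_x\qquad\text{for all }q<k<p .
\]
The nonlinear term is better than the data: $\Theta\in L^{q,1}_vL^3_x$. For $q<3$ this follows from \eqref{G4}. For $q\ge3$ we have $\gamma<-1$, and \eqref{S1} with $1/k=3/(4q)+1/(4p)$ and $s=4/3$ gives $(S\Psi)^{4/3}\in L^{q,1}_vL^3_x$. Therefore, by \eqref{L2}, there is $C_2$ such that
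\begin{equation}\label{bad}
|\{y:\Lambda_T\Theta(y,v_*)>K\}|\le C_2K^{-9/2}\qquad\text{for all }v_*\text{ and }K>0 .
\end{equation}

For almost every $(x,v)\in B_1\times B_1$, the function $f^\sharp(t)$ is continuous and positive at $t=0$, and $(fL(f))^\sharp$ is integrable. So $L(f)^\sharp$ is integrable near $t=0$. Hence there are $n_0$ with $2t_{n_0}\le T$ and a set $D\subset B_1\times B_1$ of positive measure such that
\begin{equation}\label{finite}
\int_D\int_0^{2t_{n_0}}L(f)^\sharp\,dt\,dxdv<\infty .
\end{equation}
Fix $K$ with $|B_1|C_2K^{-9/2}\le|D|/2$.

Let $n\ge n_0$, $j\in J_n$, $t\in I_n$ and $v_*\in V_j$. For $(x,v)\in D$ put $y=x+tv-tv_*$. Since $|x+tv|\le2$, we have $(y,v_*)\in E_j$. By \eqref{bad}, the inequality $\Lambda_T\Theta(y,v_*)\le K$ holds for $(x,v)$ in a subset of $D$ of measure at least $|D|/2$. Every mild solution satisfies $f^\sharp(t)\ge f_0\exp(-\int_0^tL(f)^\sharp)$. So on this subset, up to null sets, Lemma \ref{L:free} gives
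\[
f(t,x+tv,v_*)=f^\sharp(t,y,v_*)\ge h_j\,e^{-\Lambda_{2t_n}(f_0+\Theta)(y,v_*)}\ge h_j\,e^{-C_1-K}.
\]
Moreover $|v-v_*|^\gamma\ge2^{(j+2)\gamma}$ and $|V_j|\ge2^{3j}|\Omega_n|$. Consequently
\[
\int_D\int_{I_n}\int_{V_j}|v-v_*|^\gamma f(t,x+tv,v_*)\,dv_*dt\,dxdv\ge\frac{4^\gamma}2\,e^{-C_1-K}|D|\,w_j .
\]
We sum over $j\in J_n$ and $n\ge n_0$. Since $\sum_{j\in J_n}w_j\ge1$ for every $n$, the sum is infinite. This contradicts \eqref{finite}.\qed

\end{document}
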